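\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Foldy--Lax approximation\\ for many small scatterers of impedance type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Challa and Sini showed that the far field of $O(a^{-s})$ Lipschitz obstacles of diameter $a$, with complex impedances of size $a^{-\beta}$, agrees with the Foldy--Lax far field up to $O(a^{3-s-2\beta})$ when $\beta<1$ and $s\le 2-\beta$. We give a short proof, based on an energy estimate for one obstacle and two scalar inequalities. No boundary integral equation is inverted, and no lower bound on the real parts of the impedances is needed.

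The original proof uses an assumption on the distribution of the obstacles which does not appear in the statement. We prove the theorem under that assumption. We also prove it without the assumption when the minimum distance is $a^t$ with $t\le\min\{1-\frac s6,\,2-\beta-\frac{2s}3\}$. For every larger $t$, the statement without the assumption is false.
\end{abstract}

\section{Introduction and statement of the results}

Consider bounded Lipschitz domains $B_1,\dots,B_M\subset\mathbb R^3$, each containing the origin and having a connected exterior. The obstacles are the sets $D_m=\epsilon B_m+z_m$, whose closures are disjoint. Write $\Gamma_m=\partial D_m$, $D=\bigcup_m D_m$, and let $\nu$ be the unit normal pointing out of $D$. A plane wave $U^i(x)=e^{i\kappa x\cdot\theta}$, $\theta\in\mathbb S^2$, produces a total field $U^t=U^i+U^s$, locally in $H^1$ up to the boundary, with
\begin{equation}\label{pde}
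(\Delta+\kappa^2)U^t=0\ \text{ in }\mathbb R^3\setminus\overline D,\qquad
\partial_\nu U^t+\lambda_mU^t=0\ \text{ on }\Gamma_m,\qquad
\partial_{|x|}U^s-i\kappa U^s=o(|x|^{-1}).
\end{equation}
A solution of the Helmholtz equation which obeys the last condition is called radiating. The far field and the fundamental solution are normalized by
\[
U^s(x)=\frac{e^{i\kappa|x|}}{4\pi|x|}\,U^\infty(\hat x,\theta)+O(|x|^{-2}),\quad \hat x=\frac x{|x|},
\qquad\qquad \Phi(x,y)=\frac{e^{i\kappa|x-y|}}{4\pi|x-y|}.
\]

\begin{definition}
Let $a=\max_m\operatorname{diam}D_m$ and $d=\min_{j\ne m}\operatorname{dist}(D_m,D_j)$. For exponents $s,t,\beta\ge0$, we assume
\[
M\le M_{\max}a^{-s},\qquad d_{\min}a^t\le d\le d_{\max}a^t,\qquad
\lambda_m=\lambda_{m,0}\,a^{-\beta}\in\mathbb C,\qquad 0<\kappa\le\kappa_{\max}.
\]
The \emph{a priori bounds} are $M_{\max}$, $d_{\min}$, $d_{\max}$, $\kappa_{\max}$ and a common bound on the Lipschitz characters (size and slope of the boundary charts) of the rescaled bodies $a^{-1}D_m$.
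\end{definition}

The Foldy--Lax charges $Q_m$ are defined by the linear system
\begin{equation}\label{FL}
Q_m+\sum_{j\ne m}C_m\Phi(z_m,z_j)Q_j=-C_mU^i(z_m),\qquad C_m=-\lambda_m|\Gamma_m|,\qquad m=1,\dots,M.
\end{equation}
The main theorem of Challa and Sini \cite[Theorem 1.2]{CS} approximates $U^\infty$ by the far field of these charges. Its proof makes an assumption that its statement omits. It is introduced in \cite[Section 3.2.2]{CS} and is used there, and afterwards, to estimate the sums over the obstacles:
\begin{itemize}
\item[(L)] For each $m$, the other obstacles lie in layers $n=1,2,\dots$ around $D_m$. The $n$th layer holds at most $(2n+1)^3-(2n-1)^3$ obstacles, all at distance at least $nd^\alpha$ from $D_m$. Here $0\le\alpha\le1$ and $3\alpha t=s$.
\end{itemize}
We prove the theorem under (L), and also for arbitrary configurations up to the exponent
\[
t_*:=\min\Big\{1-\frac s6,\ 2-\beta-\frac{2s}3\Big\}.
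\]
Note that $t_*\ge s/3$ when $s\le2-\beta$.

\begin{theorem}\label{main}
There are positive constants $a_0$, $\lambda_+$ and $C$, depending only on the a priori bounds, with the following property. Suppose that
\begin{equation}\label{cond}
a\le a_0,\qquad|\lambda_{m,0}|\le\lambda_+,\qquad\beta<1,\qquad s\le2-\beta,\qquad s/3\le t,
\end{equation}
and that either {\rm(L)} holds or $t\le t_*$. Then \eqref{pde} and \eqref{FL} are uniquely solvable, and for all $\hat x,\theta\in\mathbb S^2$
\begin{equation}\label{err}
\Big|U^\infty(\hat x,\theta)-\sum_{m=1}^Me^{-i\kappa\hat x\cdot z_m}Q_m\Big|\le C\,a^{3-s-2\beta}.
\end{equation}
If $s<2-\beta$ in the first case, or $t<2-\beta-2s/3$ in the second, then $\lambda_+$ may be arbitrary, with $a_0$ and $C$ depending also on $\lambda_+$ and the exponents.
\end{theorem}

The further hypothesis $|\Re\lambda_{m,0}|\ge\lambda_->0$ of \cite{CS} is not needed. On the other hand, the statement printed in \cite{CS} allows every $t\ge s/3$ without mentioning (L), and in that form it cannot be proved.

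\begin{proposition}\label{sharp}
Let $0\le\beta<1$, $0\le s\le2-\beta$, $t>t_*$ and $0<\lambda_-<\lambda_+$. There is a sequence of configurations of balls or cubes in a fixed bounded set, with
\[
a\to0,\qquad M\le2a^{-s},\qquad d=a^t,\qquad\lambda_-\le|\Re\lambda_{m,0}|\le|\lambda_{m,0}|\le\lambda_+,
\]
and a sequence of wave numbers in $(0,\kappa_{\max}]$, for which either \eqref{FL} is singular or the left side of \eqref{err} is not $O(a^{3-s-2\beta})$.
\end{proposition}

Thus Theorem \ref{main} contains the theorem of \cite{CS} under the hypotheses of its proof, and it covers every triple $(s,t,\beta)$ for which the printed statement is true. We do not discuss the variants in \cite{CS} for a variable background or for balls.

Let us compare with earlier work. The system \eqref{FL} goes back to Foldy \cite{Foldy} and Lax \cite{Lax}; see \cite{Martin}. For small impedance bodies it was derived by Ramm \cite{Ramm}. The only proof of \eqref{err} known to us is that of \cite{CS}. It solves a system of boundary integral equations for single layer densities, tracks the scaling of the operators and their inverses, and bounds the densities by a Neumann series. It then inverts \eqref{FL} by an $\ell^2$ argument with cases according to the signs of $\Re\lambda_m$. We replace these steps by an a priori estimate which gives well-posedness and the error bound together.

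Several ingredients are borrowed. Splitting $U^s$ into one radiating wave per obstacle is classical \cite{Martin,Balabane}. Integrating the boundary condition to find the charges is the device of \cite{Ramm,CS}. Bounds on sums of inverse distances like \eqref{packing} appear in \cite{JO}, and the merging argument at the end of Section \ref{end} is a standard one. What we add is the choice of the two quantities that close the estimate, and the exact range of $t$.

Section \ref{brief} outlines the proof of Theorem \ref{main}, and Section \ref{detail} carries it out. The appendix proves Proposition \ref{sharp} and is not used in the proof of the theorem.

\section{A brief description of the proof of Theorem \ref{main}}\label{brief}

Write $U^s=\sum_mu_m$, where $u_m$ radiates from $D_m$ alone. Let $f_m=-\partial_\nu u_m$ on $\Gamma_m$ and $q_m=\int_{\Gamma_m}f_m$. We follow two numbers: the largest charge $q=\max_m|q_m|$, and the largest root mean square $F$ of the fluxes $f_m$.
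\begin{enumerate}
\item An energy estimate for one obstacle shows that $u_m$ is the point source $q_m\Phi(\cdot,z_m)$, up to a dipole of strength $O(a^3F)$.
\item Integrating the boundary condition shows that the $q_m$ nearly solve \eqref{FL}, which is diagonally dominant. This gives $q/a^2\le C(a^{-\beta}+\delta F)$, with $\delta$ small.
\item Taking the norm of the same boundary condition gives $F\le C(a^{-\beta}+q/a^2+\delta F)$.
\end{enumerate}
Hence $F=O(a^{-\beta})$. The residual in the second step is then $O(a^{3-2\beta})$ for each obstacle, and summing over the obstacles gives \eqref{err}.

\section{The detailed proof of Theorem \ref{main}}\label{detail}

Until Section \ref{end} we allow slightly more general data, at no cost. Each $D_m$ is a Lipschitz open set with connected exterior, possibly with several components. It contains $z_m$ and has diameter at most $a$. The impedance $\lambda_m$ is a bounded function on $\Gamma_m$. Put
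\[
c_m=\int_{\Gamma_m}\lambda_m=-C_m,\qquad\Lambda=\max_m\|\lambda_m\|_\infty,\qquad\mu=1+\Lambda,\qquad
\|f\|_m=a^{-1}\|f\|_{L^2(\Gamma_m)}.
\]
We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$. The constant depends only on the a priori bounds and on the number $K$ in Proposition \ref{many}. In particular $|\Gamma_m|\lesssim a^2$ and $\int_{\Gamma_m}|f|\lesssim a^2\|f\|_m$.

Besides Green's formulas, we use three standard facts.
\begin{itemize}
\item[(a)] \emph{Fredholm alternative} \cite{McLean,Nedelec}. Problem \eqref{pde} is solvable if the problem with $U^i=0$ has only the zero solution. This holds for any bounded complex $\lambda_m$, since the boundary term is a compact perturbation.
\item[(b)] \emph{Trace and Poincar\'e inequalities.} Let $G\subset\{|x|\le1\}$ be a Lipschitz open set with connected exterior, and let $\mathcal O=\{|x|<2\}\setminus\overline G$. For $w\in H^1(\mathcal O)$,
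\[
\int_{\mathcal O}|w|^2+\int_{\partial G}|w|^2\le C\Big(\int_{\mathcal O}|\nabla w|^2+\int_{|x|=2}|w|^2\Big),
\]
where $C$ depends only on the Lipschitz character of $G$. See \cite{BC,Ruiz} for the uniformity of the Poincar\'e constant.
\item[(c)] \emph{Sign of the flux through a sphere} \cite[Theorem 2.6.1]{Nedelec}. If $w$ is radiating in a neighborhood of $\{|x|\ge R\}$, for any wave number, then
\[
-\Re\int_{|x|=R}\overline w\,\partial_{|x|}w\ge\frac1R\int_{|x|=R}|w|^2.
\]
\end{itemize}

\subsection{One obstacle}

\begin{lemma}\label{one}
Let $\kappa a$ be small enough, in terms of the Lipschitz character. Let $w$ be radiating outside $\overline D_m$, with $f=-\partial_\nu w\in L^2(\Gamma_m)$. Then
\begin{equation}\label{NtD}
\|w\|_m\lesssim a\|f\|_m.
\end{equation}
Moreover, the remainder $e=w-\big(\int_{\Gamma_m}f\big)\Phi(\cdot,z_m)$ and its far field satisfy, for $\rho=|x-z_m|\ge2a$,
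\begin{equation}\label{dipole}
|e(x)|\lesssim a^3\|f\|_m(\rho^{-1}+\rho^{-2}),\qquad
|\nabla e(x)|\lesssim a^3\|f\|_m(\rho^{-1}+\rho^{-3}),\qquad
|e^\infty|\lesssim a^3\|f\|_m.
\end{equation}
\end{lemma}

\begin{proof}
To prove \eqref{NtD}, rescale so that $a=1$ and $z_m=0$; the wave number becomes $k=\kappa a$. Green's identity in $\mathcal O=\{|x|<2\}\setminus\overline D_m$ and (c) give
\[
\int_{\mathcal O}|\nabla w|^2+\frac12\int_{|x|=2}|w|^2\le k^2\int_{\mathcal O}|w|^2+\|f\|_{L^2(\Gamma_m)}\|w\|_{L^2(\Gamma_m)}.
\]
By (b), the left side is at least a constant times $\int_{\mathcal O}|w|^2+\int_{\Gamma_m}|w|^2$. For small $k$ this yields \eqref{NtD}.

In the original variables, Green's representation formula reads
\[
e(x)=\int_{\Gamma_m}\Big(w(y)\,\partial_{\nu(y)}\Phi(x,y)+f(y)\big[\Phi(x,y)-\Phi(x,z_m)\big]\Big)\,ds(y).
\]
By \eqref{NtD} and the mean value theorem, $|e(x)|\lesssim a^3\|f\|_m\sup_{|y-z_m|\le a}|\nabla_y\Phi(x,y)|$. The same bound holds for $\nabla e$ with $\nabla_x\Phi$ in place of $\Phi$, and for $e^\infty$ with $e^{-i\kappa\hat x\cdot y}$ in place of $\Phi$. Since $|\nabla^l\Phi(x,y)|\lesssim\rho^{-1}+\rho^{-1-l}$ for $l=1,2$ and $|y-z_m|\le a$, we obtain \eqref{dipole}.
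\end{proof}

\subsection{Many obstacles}

Set $r_{mj}=|z_m-z_j|$, $r=\min_{j\ne m}r_{mj}$ and $\sigma=\max_m\sum_{j\ne m}a^2/r_{mj}$.

\begin{proposition}\label{many}
Suppose that
\begin{equation}\label{sums}
\sum_{j\ne m}a^2\big(r_{mj}^{-1}+r_{mj}^{-2}\big)\le K\qquad\text{for all }m.
\end{equation}
There is $\delta_0\in(0,\frac13]$, depending only on $K$, $\kappa_{\max}$ and the Lipschitz character, such that if
\[
\delta:=\mu a+\Lambda\sigma+a/r\le\delta_0,
\]
then \eqref{pde} and \eqref{FL} are uniquely solvable, and the left side of \eqref{err} is $O(M\mu^2a^3)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the algebraic system.} Let $T_{mj}=c_m\Phi(z_m,z_j)$ for $j\ne m$, and $T_{mm}=0$. Then \eqref{FL} is $(I-T)Q=(c_mU^i(z_m))_m$. The absolute row sums of $T$ are $O(\Lambda\sigma)$, hence at most $\frac12$ when $\delta_0$ is small. So $I-T$ is invertible, and
\begin{equation}\label{inv}
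\|(I-T)^{-1}\|_{\ell^\infty\to\ell^\infty}\le2.
\end{equation}

\emph{Step 2: the field near one obstacle.} Let $u=U^i+U^s$ be any solution of \eqref{pde} with $U^i=Ae^{i\kappa x\cdot\theta}$, where $A\in\{0,1\}$. Green's formula gives
\[
u=U^i+\sum_ju_j,\qquad u_j(x)=\int_{\Gamma_j}\big(U^s\,\partial_{\nu(y)}\Phi(x,y)-\Phi(x,y)\,\partial_\nu U^s\big)\,ds(y),
\]
and $u_j$ is radiating outside $\overline D_j$. The wave $v_m=U^i+\sum_{j\ne m}u_j$ is a smooth solution of the Helmholtz equation near $\overline D_m$. Since $u_m=u-v_m$, the boundary condition says that
\begin{equation}\label{bc}
f_m:=-\partial_\nu u_m=\lambda_mu+\partial_\nu v_m\quad\text{on }\Gamma_m.
\end{equation}
In particular $f_m\in L^2(\Gamma_m)$, and Lemma \ref{one} applies to $u_m$. Define
\[
q_m=\int_{\Gamma_m}f_m,\qquad q=\max_m|q_m|,\qquad F=\max_m\|f_m\|_m,\qquad
y_m=U^i(z_m)+\sum_{j\ne m}\Phi(z_m,z_j)q_j.
\]
If $|x-z_m|\le a$ and $j\ne m$, then $|x-z_j|\ge\frac23r_{mj}\ge2a$. We may therefore sum \eqref{dipole} over $j\ne m$. Using \eqref{sums} and $a^3r_{mj}^{-3}\le\delta a^2r_{mj}^{-2}$, we find
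\begin{equation}\label{local}
|y_m|\lesssim A+\frac{\sigma q}{a^2},\qquad|v_m(z_m)-y_m|\lesssim aF,\qquad
\sup_{|x-z_m|\le a}|\nabla v_m|\lesssim A+\frac q{a^2}+\delta F.
\end{equation}
Since $q\lesssim a^2F$, it follows that $|v_m-y_m|\lesssim a(A+F)$ and $|v_m|\lesssim A+F$ on $\overline D_m$. Adding \eqref{NtD} for $u_m$, we get
\begin{equation}\label{const}
\|u-y_m\|_m\lesssim a(A+F).
\end{equation}

\emph{Step 3: two inequalities.} First integrate \eqref{bc} over $\Gamma_m$. By \eqref{const} and the identity $\int_{\Gamma_m}\partial_\nu v_m=-\kappa^2\int_{D_m}v_m$,
\begin{equation}\label{almost}
q_m=c_my_m+O\big(\mu a^3(A+F)\big).
\end{equation}
This is the system \eqref{FL} with an error term. Since $|c_m|\lesssim\Lambda a^2$ and $\mu a\le\delta$, the bound \eqref{inv} gives
\begin{equation}\label{first}
q/a^2\lesssim\mu A+\delta F.
\end{equation}
Next take the norm of \eqref{bc}. By \eqref{local} and \eqref{const},
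\begin{equation}\label{second}
F\lesssim\Lambda\Big(A+\frac{\sigma q}{a^2}\Big)+\Lambda a(A+F)+A+\frac q{a^2}+\delta F
\lesssim\mu A+\frac q{a^2}+\delta F.
\end{equation}
Together, \eqref{first} and \eqref{second} give $F\lesssim\mu A+\delta F$. For small $\delta_0$ we conclude that $F\lesssim\mu A$.

\emph{Step 4: conclusion.} If $A=0$, then $F=0$. By \eqref{NtD} each $u_m$ has zero Cauchy data, so $u=0$. By (a), problem \eqref{pde} is uniquely solvable.

If $A=1$, the error in \eqref{almost} is $O(\mu^2a^3)$, so $|q_m-Q_m|\lesssim\mu^2a^3$ by \eqref{inv}. The last bound in \eqref{dipole} now gives
\[
U^\infty=\sum_m\big(e^{-i\kappa\hat x\cdot z_m}q_m+O(\mu a^3)\big)=\sum_me^{-i\kappa\hat x\cdot z_m}Q_m+O(M\mu^2a^3).\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

Take $a\le1$. Assumption (L) implies $d\ge d^\alpha\ge\min\{1,d_{\min}\}\,a^{s/3}$. We shall use only the lower bound on $d$. So, replacing $t$ by $s/3$ and $d_{\min}$ by $\min\{1,d_{\min}\}$ under (L), we may assume in both cases that $d\ge d_{\min}a^t$ with $t\le t_*$.

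The balls of radius $d/2$ about the centers are disjoint. Comparing volumes, the $k$th nearest center to $z_m$ is at distance at least $dk^{1/3}/3$ from it. Hence
\begin{equation}\label{packing}
\sum_{j\ne m}r_{mj}^{-p}\lesssim d^{-p}M^{1-p/3},\qquad p=1,2.
\end{equation}
Thus $\sigma\lesssim a^{2-t-2s/3}$ and $\sum_{j\ne m}a^2r_{mj}^{-2}\lesssim a^{2-2t-s/3}$. Both exponents are nonnegative, so \eqref{sums} holds with $K$ determined by the a priori bounds. Also
\[
\eta:=\mu a+\Lambda\sigma\lesssim a+\lambda_+\big(a^{1-\beta}+a^{2-\beta-t-2s/3}\big).
\]
Since $t\le t_*$, we can make $\eta$ as small as we please by choosing $a_0$ and $\lambda_+$ small. If $t<2-\beta-2s/3$, it suffices to choose $a_0$ small.

If $d\ge2a/\delta_0$, Proposition \ref{many} applies, and $M\mu^2a^3\le M_{\max}(1+\lambda_+)^2a^{3-s-2\beta}$ gives \eqref{err}. This is always the case under (L) for small $a_0$, because then $d\gtrsim a^{2/3}$. The theorem of \cite{CS} under (L) is therefore proved.

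\medskip
\emph{The remaining case $d<2a/\delta_0$.} Since $d\ge d_{\min}a^{1-s/6}$, we now have
\[
d\ge d_{\min}a\qquad\text{and}\qquad M\le N:=M_{\max}\big(2/(\delta_0d_{\min})\big)^6.
\]
We treat groups of nearby obstacles as single bodies. A union of obstacles of diameter at most $\ell a$, rescaled by $\ell a$, has a Lipschitz character bounded in terms of $\ell$ and the a priori bounds. Let $\delta_0(\ell)$ be the constant of Proposition \ref{many} for such bodies, with $K=2N$.

Start with $\ell=1$ and one group for each obstacle. The center of a group is any one of its points $z_m$. As long as two centers are less than $2\ell a/\delta_0(\ell)$ apart, merge the two groups and replace $\ell$ by $2\ell+2\ell/\delta_0(\ell)$. This stops after fewer than $N$ steps, so $\ell$ stays in a finite list fixed by the a priori bounds. With $\ell a$ in place of $a$, the final groups have $\delta\le(N+1)\ell\eta+\delta_0(\ell)/2$. For small $\eta$ they satisfy the hypotheses of Proposition \ref{many}. So \eqref{pde} is uniquely solvable, and $U^\infty$ is within $O(\mu^2a^3)$ of the Foldy--Lax far field of the groups.

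In the system \eqref{FL} for the groups, and in the one for the obstacles, $\|T\|\lesssim\Lambda a$. Each is therefore invertible, and its solution equals its right side up to $O(\Lambda^2a^3)$. Moving a center by $O(a)$ changes a plane wave by $O(a)$. Hence both Foldy--Lax far fields equal
\[
\sum_mc_me^{i\kappa(\theta-\hat x)\cdot z_m}+O(\mu^2a^3),
\]
and \eqref{err} follows. \qed

\begin{remark}
Proposition \ref{many} also covers distributions like those of \cite{ACKS}. Suppose that each cube of a lattice of mesh $a^{s/3}$ holds a bounded number of obstacles, and that $d\approx a^t$ with $t<1$. Then $\sum_{j\ne m}r_{mj}^{-p}\lesssim a^{-pt}+a^{-s}$ for $p=1,2$. So \eqref{err} holds under \eqref{cond}, with $a_0$ depending also on $t$.
\end{remark}

\section{Appendix: Proof of Proposition \ref{sharp}}

Fix $\lambda_0\in(\lambda_-,\lambda_+)$. We build the examples at $\kappa=0$, where $U^i=1$ and $U^s$ decays at infinity, and then increase $\kappa$ slightly while keeping the obstacles fixed. This is enough, because the constants in the statement being refuted are uniform in $\kappa\le\kappa_{\max}$. Constants below may depend on $\lambda_0$ and the exponents.

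Put $\tau=\min\{t,1\}$. If $s>0$, then $\tau>t_*$, and we use $M=n^3$ balls of diameter $a$ centered at the points of $h\{1,\dots,n\}^3$. Here $h=a+a^t\approx a^\tau$, so that $d=a^t$. We shall have $n\le a^{-s/3}$, so the balls stay in a bounded set. Let $G_{mj}=1/(4\pi r_{mj})$ for $j\ne m$, and $G_{mm}=0$. All row sums of $G$ are $\approx n^2/h$: the upper bound follows as in \eqref{packing}, and the lower bound from $r_{mj}\le\sqrt3\,nh$.

\medskip
\emph{Case 1: $s>0$ and $\tau>2-\beta-2s/3$.} The largest eigenvalue of $G$ lies between its least and greatest row sums. So it is $\gamma_n/h$, where $\gamma_n\approx n^2$ depends only on $n$. With $\lambda_{m,0}=\lambda_0$, the system \eqref{FL} is singular when
\[
\pi\lambda_0a^{2-\beta}\gamma_n=a+a^t.
\]
For each large $n$, this equation has a root $a\in(0,1)$ by the intermediate value theorem. The root satisfies $a^{2-\beta-\tau}\approx n^{-2}$. Hence $a\to0$ and $n^3=o(a^{-s})$. Eigenvalues depend continuously on $\kappa$, so for small $\kappa>0$ the system is singular for a complex value of $\lambda_{m,0}$ close to $\lambda_0$.

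\medskip
In the other two cases we take $\lambda_m=-\Lambda$, with $\Lambda=\lambda_0a^{-\beta}$, and write $c=\Lambda|\Gamma_m|\approx a^{2-\beta}$. At $\kappa=0$ the total field minimizes
\[
J(\phi)=\int_{\mathbb R^3\setminus\overline D}|\nabla\phi|^2+\Lambda\int_{\partial D}\phi^2
\]
among real functions tending to $1$ at infinity. By Green's identity, the minimum is $-U^\infty$. With $p_m=-Q_m$, every such $\phi$ therefore gives
\begin{equation}\label{lower}
U^\infty-\sum_mQ_m\ge\sum_mp_m-J(\phi).
\end{equation}
The static problem is coercive, so for fixed obstacles the far field is continuous at $\kappa=0$. The same is true of the $Q_m$, since the systems below are invertible. It remains to make the right side of \eqref{lower} much larger than $a^{3-s-2\beta}$.

\medskip
\emph{Case 2: $s>0$ and $1-s/6<\tau\le2-\beta-2s/3$.} Take $n=\lfloor\gamma a^{-s/3}\rfloor$, with $\gamma\in(0,1]$ fixed so small that the row sums of $cG$ are at most $\frac13$. Then $p_m=cY_m$, where $Y_m=1-\sum_jG_{mj}p_j\in[\frac12,\frac32]$. Let
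\[
\phi(x)=1-\sum_j\frac{p_j}{4\pi\max\{|x-z_j|,\,a/2\}}.
\]
By Newton's theorem on spherical shells,
\[
\int_{\mathbb R^3}|\nabla\phi|^2=\sum_mp_m(1-Y_m)+\sum_m\frac{p_m^2}{2\pi a}.
\]
In $D_m$ the function $\phi$ is harmonic, and its mean on $\Gamma_m$ is $Y_m-p_m/(2\pi a)\in[0,Y_m]$. The trace and Poincar\'e inequalities in a ball give $\Lambda\int_{\Gamma_m}\phi^2\le p_mY_m+C\Lambda a\int_{D_m}|\nabla\phi|^2$. Since $\Lambda a\to0$, for small $a$ we have
\[
\sum_mp_m-J(\phi)\ge\frac12\int_D|\nabla\phi|^2-Ca^{3-s-2\beta}.
\]
Now $\nabla\phi(z_m)=\sum_{j\ne m}p_j(z_m-z_j)/(4\pi r_{mj}^3)$. Symmetrizing in $m$ and $j$,
\[
\sum_mp_m\,z_m\cdot\nabla\phi(z_m)=\frac12\sum_{m,j}p_mp_jG_{mj}\gtrsim\frac{Mc^2n^2}h.
\]
As $|z_m|\lesssim nh$, the average of $|\nabla\phi(z_m)|$ over $m$ is $\gtrsim cn/h^2$. The mean value property and the Cauchy--Schwarz inequality yield
\[
\int_D|\nabla\phi|^2\gtrsim Ma^3c^2n^2h^{-4}\approx a^{3-s-2\beta}\,a^{4(1-s/6-\tau)},
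\]
and the last factor tends to infinity.

\medskip
\emph{Case 3: $s=0$, so that $t>1$.} Take two cubes of diameter $a$, with $z_1,z_2$ at their midpoints, placed face to face across a slab of thickness $a^t$. Then $p_1+p_2=2c+O(a^{3-2\beta})$. Let $x'\in\mathbb R^2$ be the coordinates along the faces, measured from their centers. Fix a smooth function $\chi\ge0$ with $\int\chi=1$ such that $\chi(x'/a)$ is compactly supported in the open face. For fixed $L>0$, put $\phi=1-La^{1-\beta}\chi(x'/a)$ in the slab and $\phi=1$ elsewhere. Then
\[
J(\phi)=2c-4\lambda_0La^{3-2\beta}+O\big(L^2(a^{2-2\beta+t}+a^{4-3\beta})\big).
\]
The last term is $o(a^{3-2\beta})$, because $t>1$ and $\beta<1$. By \eqref{lower},
\[
\liminf_{a\to0}\,a^{2\beta-3}\big(U^\infty-Q_1-Q_2\big)\ge4\lambda_0L-C,
\]
with $C$ independent of $L$. Since $L$ is arbitrary, the proof is complete. \qed

\end{document}
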